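\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\G}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Wiener criterion and removable singularities for parabolic Hamilton--Jacobi equations in a non-cylindrical domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition of Wiener type for the existence of a large solution of $\partial_tu-\Delta u+a|\nabla u|^p+bu^q=0$ in an arbitrary bounded open subset of $\R^{N+1}$, for all $a,b>0$, $1<p<2$ and $q>1$. The large solution is unique when the boundary, apart from its top, is regular for the heat equation. We also characterize the removable compact subsets of space-time and the admissible measure data, including the case $b=0$. The main tool is a comparison principle showing that the term $|\nabla u|^p$ contains a hidden absorption $u^{p/(2-p)}$.
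\end{abstract}

\section{Introduction}
This article is concerned with the nonnegative solutions $u\in C^{2,1}(O)$ of
\begin{equation}\label{eq}
\partial_tu-\Delta u+a|\nabla u|^p+bu^q=0,\qquad a>0,\ b\ge0,\ 1<p<2,\ q>1,
\end{equation}
in a bounded open set $O\subset\R^{N+1}$, $N\ge1$, on which no assumption is made. A point $(x,t)\in\partial O$ belongs to the parabolic boundary $\partial_pO$ if $B_\delta(x)\times(t-\delta^2,t)$ meets $O^c$ for every $\delta>0$. A solution is \emph{large} if it tends to $\infty$ at every point of $\partial_pO$.

For $-\Delta u+u^q=0$, the domains which carry a large solution were characterized by Dhersin and Le Gall \cite{DL1} for $q=2$ and by Labutin \cite{La} in general. Marcus and V\'eron \cite{MV2} added two-sided estimates and a uniqueness theorem. For $\partial_tu-\Delta u+u^q=0$, Baras and Pierre \cite{BP} determined the removable sets and the admissible measures. Capacitary estimates for initial singularities are given in \cite{MV3}, and uniqueness in non-smooth cylinders is studied in \cite{AV}. When $q=2$, blow-up at a boundary point was characterized by Dhersin and Le Gall \cite{DL2} for domains of revolution. Delmas and Dhersin \cite{DD} did this for general domains, with a capacity that depends on the point. Nguyen and V\'eron \cite{NV} found a necessary condition and a different sufficient condition for supercritical $q$, and deduced a sufficient condition for \eqref{eq}.

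The gradient term is less well understood. Stationary large solutions in smooth domains go back to Lasry and Lions \cite{LL}, and sets of zero $W^{1,p'}$-capacity are removable for $-\Delta u+|\nabla u|^p=0$, see \cite{PV,BGV}. For the evolution equation with $b=0$, the critical exponent $\frac{N+2}{N+1}$, isolated initial singularities and initial traces are studied in \cite{BL,BD1,BD2}. When $|\nabla u|^p$ is a source term, capacitary conditions for solvability are given in \cite{Ng}.

Neither the stationary nor the semilinear method extends to general singular sets in space-time. A sum of supersolutions need not be a supersolution. Moreover, the time derivative of a cut-off function is multiplied by $u$, whereas $|\nabla u|^p$ gives no control of $u$. We remove these obstructions and solve the problem for \eqref{eq} in the whole range of exponents of \cite{NV}.

Let $\HH(x,t)=(4\pi t)^{-N/2}e^{-|x|^2/4t}\chi_{t>0}$ be the heat kernel and let $\G_\alpha=\Gamma(\alpha/2)^{-1}t^{\alpha/2-1}e^{-t}\HH$ be the parabolic Bessel kernel. Set
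\[
q_p=\frac p{2-p},\qquad m=\max\{q,q_p\},\qquad
(\alpha,s)=\begin{cases}(1,p')&\text{if }q\le q_p,\\(2,q')&\text{if }q>q_p,\end{cases}
\]
with the convention $q=q_p$ when $b=0$. Put $\gamma=\alpha s=2m'=\min\{p',2q'\}>2$. The capacity of the problem is
\[
\Cp(E)=\Cp_{\G_\alpha,s}(E)=\inf\{\|f\|_{L^s}^s:\ f\ge0,\ \G_\alpha*f\ge1\text{ on }E\}.
\]

A dyadic parabolic cube of side $\ell\in2^{\mathbb Z}$ is a product of $N$ dyadic intervals of length $\ell$ and a dyadic time interval of length $\ell^2$. For $j\in\mathbb Z$ and $i\ge0$, cut the set
\[
A_{j,i}=\{(x,t):\ 4^{-j-1}\le-t\le4^{-j},\ 2^{i-j-1}\le|x|_\infty\le2^{i-j}\}
\]
into closed dyadic parabolic cubes of side $2^{-j-i-2}$. The lower bound on $|x|_\infty$ is omitted when $i=0$. We call these cubes \emph{cells}; they tile $\{t<0\}$. For a cell $P$, let $\ell_P$ be its side, and let $\pi_P$ be the translation followed by a parabolic dilation which maps $P$ onto $P_0=[0,1]^{N+1}$. The Wiener series of a closed set $F$ at $z\in\R^{N+1}$ is
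\begin{equation}\label{W}
W_F(z)=\sum_P\frac{\omega_P}{\ell_P^{\gamma}}\,\Cp\big(\pi_P(P\cap(F-z))\big),\qquad \omega_P=\int_P\HH(x,-t)\,dxdt.
\end{equation}

\begin{theorem}\label{T1}
Let $b>0$, let $U$ be the maximal solution of \eqref{eq} in $O$, and let $W=W_{O^c}$.

\noindent(i) There is $C$, depending only on $N,p,q,a,b$ and the height of $O$, such that
\[
C^{-1}W\le U\le C\,W^{\frac{m-1}{q-1}}\quad\text{in }O.
\]
(ii) $U$ tends to $\infty$ at $z_0\in\partial O$ if and only if $W(z_0)=\infty$. Hence \eqref{eq} has a large solution if and only if $W=\infty$ on $\partial_pO$.
\end{theorem}

The exponent in (i) cannot be lowered. At a small height $t$ above the centre of the bottom of a cylinder, $W$ is of order $t^{-1/(m-1)}$, while $U\ge(b(q-1)t)^{-1/(q-1)}$. For domains of revolution the criterion becomes an integral test.

\begin{corollary}\label{C1}
Let $b>0$. Suppose that for $-1<t<0$ the set $O$ is given by $|x|<\sqrt{-t}\,h(-t)$, where $h\ge1$ is continuous and nonincreasing, and $\sqrt\tau h(\tau)\to0$ as $\tau\to0$. Then $U$ tends to $\infty$ at the origin if and only if
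\[
\int_0^1\tau^{-\gamma/2}h(\tau)^{N+\gamma-2}e^{-h(\tau)^2/4}\,d\tau=\infty.
\]
\end{corollary}

Let $Z_r=(x+\sqrt2B_r,t-r)$ be the backward space-time Brownian motion started at $z=(x,t)$. A point $z\in O^c$ is \emph{regular} if $Z$ almost surely meets $O^c$ at arbitrarily small positive times. This is regularity for the heat equation, characterized by Evans and Gariepy \cite{EG}. We call $z$ a \emph{top point} if $B_\delta(x)\times(t,t+\delta^2)\subset O^c$ for some $\delta>0$.

\begin{theorem}\label{T2}
Let $b>0$.

\noindent(i) If every point of $\partial_pO$ is regular, then \eqref{eq} has a large solution.

\noindent(ii) If the points of $\partial O$ which are neither regular nor top points form a set of capacity zero, then \eqref{eq} has at most one large solution.
\end{theorem}

Some hypothesis is needed in (ii). Removing a closed horizontal disc from a cylinder does not change its parabolic boundary, but it changes $U$, by Theorem \ref{T1}.

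The last result is the counterpart for \eqref{eq} of the theorem of Baras and Pierre. It includes the equation $\partial_tu-\Delta u+|\nabla u|^p=0$, whose capacity is $\Cp_{\G_1,p'}$. A compact set $K\subset\R^{N+1}$ is \emph{removable} if, for every open $\Omega\supset K$, every nonnegative solution in $\Omega\setminus K$ extends to a solution in $\Omega$.

\begin{theorem}\label{T3}
Let $b\ge0$.

\noindent(i) A compact set $K$ is removable if and only if $\Cp(K)=0$.

\noindent(ii) Let $\mu\ge0$ be a Radon measure with compact support. The equation
\[
\partial_tu-\Delta u+a|\nabla u|^p+bu^q=\mu\quad\text{in }\mathcal D'(\R^{N+1})
\]
has a nonnegative solution $u\in L^\infty(\R;L^1(\R^N))$, vanishing for large negative $t$ and with $a|\nabla u|^p+bu^q\in L^1(\R^{N+1})$, if and only if $\mu$ vanishes on the Borel sets of capacity zero.
\end{theorem}

When $q>q_p$, that is $p<\frac{2q}{q+1}$, the gradient term is a perturbation of the semilinear equation. The substance of these theorems lies in the opposite range, and the key is Theorem \ref{hidden}. It bounds a solution of \eqref{eq} by a solution of the same equation with the \emph{additional} absorption $(v-k)_+^m$, with a constant independent of $k$. In the stochastic control interpretation of \cite{LL}, the additional term allows the controller to kill the particle, and we replace killing by conditioning on survival.

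The proof of Theorem \ref{hidden} uses the Green operator of the linearized equation, as in the adjoint method of Evans \cite{Ev}, together with Doob's $h$-transform. Our use of test functions and capacitary measures follows \cite{BP,La,NV}. The cells have the size of the admissible balls of Gaussian harmonic analysis \cite{MM}; a related decomposition appears in \cite{MV3}. The last step of the uniqueness proof is the convexity argument of Marcus and V\'eron \cite{MV1}.

\section{Preliminaries}
We write $L=\partial_t-\Delta$, $L^*=-\partial_t-\Delta$, $\NN(u)=a|\nabla u|^p+bu^q$ and $\check f(z)=f(-z)$. Measures are nonnegative and finite, $\|\mu\|$ is the total mass, and $\varrho_\varepsilon$ is a standard mollifier. Constants in $\lesssim$ and $\asymp$ depend only on $N,p,q,a,b$. We fix an integer $n\ge\max\{p',2q'\}$.

For a cell $P$, and for $P=P_0$, put $P'=\pi_P^{-1}([-1,2]^{N+1})$ and $P^*=\pi_P^{-1}((-2,3)^{N+1})$. For $t<0$ let $g=\check\HH$ and $\rho=|t|/(|t|^{1/2}+|x|)$. If $P\subset A_{j,i}$, then $|t|\asymp4^{-j}$ and $|t|^{1/2}+|x|\asymp2^{i-j}$ on $P^*$. Also $|\nabla\log g|^2+|\partial_t\log g|\lesssim\rho^{-2}$. Hence the cubes $P^*$ have bounded overlap and
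\begin{equation}\label{cell}
\rho\asymp\ell_P,\qquad g\asymp\omega_P\ell_P^{-N-2},\qquad|\nabla g|\lesssim g/\ell_P\qquad\text{on }P^*.
\end{equation}

A dyadic parabolic dilation permutes the cells, multiplies $W$ by a constant, and changes only $a$ and $b$ in \eqref{eq}. So we assume $\overline O\subset\R^N\times(0,\frac14)$. For $z\in\overline O$, the cells with $j\le0$ lie in $O^c-z$. Their contribution to $W(z)$ is a positive constant, which is finite since $\gamma>2$. Therefore we may, and do, \emph{keep only the cells with $j\ge0$} in \eqref{W}. Then $\ell_P\le1$, and $W\gtrsim1$ on $\overline O$. The Gaussian decay of $g$ gives $W_F<\infty$ outside $F$.

We use three classical facts; see \cite[Ch.~IV, V]{LSU}, \cite[Section 3]{NV} and \cite{Do}.

\smallskip\noindent\textbf{(F1)} Let $0\le\mu\in C_c^\infty$, and let $\psi(v)$ be $0$ or $(v-k)_+^m$ with $k\ge0$. The equation $Lv+\NN(v)+\psi(v)=\mu$ has a classical solution $v\ge0$ which vanishes before the support of $\mu$ and is bounded together with $\nabla v$. The comparison principle holds among functions which are bounded together with their gradients.

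\smallskip\noindent\textbf{(F2)} For fixed $\mu$, a local bound for a solution of such an equation gives a local bound for its gradient, and locally bounded families of solutions are precompact in $C^{2,1}_{loc}$. If $Ly+cy_+^r\le0$ in $B_d(x)\times(t-d^2,t]$, with $c>0$ and $r>1$, then $y(x,t)\le C(N,c,r)d^{-2/(r-1)}$.

\smallskip\noindent\textbf{(F3)} If $K$ is compact, the probability that $Z$, started at $z$, meets $K$ at a positive time equals $\HH*\nu_K(z)$. Here $\nu_K$, the equilibrium measure, is carried by $K$. The same holds with time reversed.

\smallskip
If $w>0$, $\theta=u/w$ and $\Theta\in C^2$, a direct computation gives
\begin{equation}\label{id}
L\big(w\Theta(\theta)\big)=\Theta'(\theta)Lu+\big(\Theta(\theta)-\theta\Theta'(\theta)\big)Lw-w\Theta''(\theta)|\nabla\theta|^2.
\end{equation}
The same identity holds for $L^*+1$. Since $\nabla u=w\nabla\theta+\theta\nabla w$, Young's inequality gives, for $0\le\theta\le2$ and $\delta>0$,
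\begin{equation}\label{young}
\NN(u)\le\delta\,w|\nabla\theta|^2+C_\delta E(w),\qquad E(w):=|\nabla w|^p+w^{q_p}+w^q.
\end{equation}

For $\beta\in\{1,2\}$ and $1<\sigma<\infty$, set
\[
S_{\beta,\sigma}(\mu)=\sum_R|R|\Big(\frac{\ell_R^\beta\,\mu(R)}{|R|}\Big)^\sigma=\sum_R\mu(R)\big(\mu(R)\ell_R^{\beta\sigma'-N-2}\big)^{\sigma-1},
\]
where $R$ runs over the half-open dyadic parabolic cubes of side $\ell_R\le1$. We write
\[
S=S_{\alpha,s'},\qquad\mathcal E=S_{1,p}+S_{2,m},
\]
so that $S$ is one of the two terms of $\mathcal E$. Let $|z|=\max\{|x|,|t|^{1/2}\}$ and $\mathcal K_\beta(z)=|z|^{\beta-N-2}e^{-|z|/4}$. Then $\G_\beta\lesssim\mathcal K_\beta$ and $\G_2+|\nabla\G_2|\lesssim\mathcal K_1$. On bounded sets, $\HH\le C\mathcal K_2$ and $|\nabla\HH|\le C\mathcal K_1$.

Part (i) of the next statement is the parabolic form of Wolff's inequality \cite{HW}; see \cite[Section 4]{Ng}. Part (ii) says that, for positive measures, the spatial gradient alone controls the energy.

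\begin{proposition}\label{wolff}
(i) With constants depending on $N$ and $\sigma$,
\[
\|\G_\beta*\mu\|_\sigma^\sigma\asymp\|\check\G_\beta*\mu\|_\sigma^\sigma\asymp\|\mathcal K_\beta*\mu\|_\sigma^\sigma\asymp S_{\beta,\sigma}(\mu).
\]
(ii) If $\supp\mu\subset P_0^*$ and $w$ is $\G_2*\mu$ or $\check\G_2*\mu$, then $\|w\|_p^p+\|\nabla w\|_p^p\asymp S_{1,p}(\mu)$.
\end{proposition}

H\"older's inequality gives, for every Borel set $X$,
\begin{equation}\label{holder}
\mu(X)\le\Cp(X)^{1/s}\,\|\check\G_\alpha*(\mu|_X)\|_{s'}.
\end{equation}
Every compact set $K$ carries a measure with $\|\mu\|=\|\check\G_\alpha*\mu\|_{s'}^{s'}=\Cp(K)$, see \cite[Theorem 2.5.3]{AH}. Thus $\Cp(K)=0$ exactly when $K$ carries no $\mu\neq0$ with $S(\mu)<\infty$. Finiteness of $S$ is invariant under translations and dyadic dilations.

\begin{proposition}\label{meas}
(i) If $S(\mu)\le A\|\mu\|$, then $\mu$ has a restriction $\mu'$ with $\|\mu'\|\ge\frac12\|\mu\|$ and $\mathcal E(\mu')\le C(A)\|\mu\|$. In particular, every compact set $K$ carries a measure $\nu$ with $\mathcal E(\nu)\lesssim\|\nu\|\asymp\Cp(K)$.

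\noindent(ii) If $\HH*\nu\le1$ or $\check\HH*\nu\le1$, then $S(\nu)\lesssim\|\nu\|\lesssim\Cp(\supp\nu)$.

\noindent(iii) A measure which vanishes on the sets of capacity zero is an increasing limit of measures with $\mathcal E<\infty$.
\end{proposition}

\begin{proposition}\label{cut}
Let $K\subset P_0$ be compact and $\varepsilon>0$. There are a smooth function $0\le\eta\le1$ vanishing near $K$, a smooth vector field $\Phi$, and a function $D$ with values in $\{0\}\cup[1,\infty)$ vanishing outside $P_0^*$, such that $\eta=1$ where $D=0$ and
\[
|\nabla\eta|+|\Phi|\le D,\qquad|L^*\eta-\dv\Phi|\le D^2,\qquad\int D^\gamma\lesssim\Cp(K)+\varepsilon.
\]
If $\alpha=2$, then $\Phi=0$.
\end{proposition}

\begin{proposition}\label{hardy}
If $1<\sigma<\infty$ and $f\ge0$, then
\[
\int_{t<0}g\,(\HH*f)^\sigma\le C(N,\sigma)\int_{t<0}g\,(\rho^2f)^\sigma.
\]
\end{proposition}

These four propositions are proved in the Appendix.

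\section{Maximal solutions}
\begin{proposition}
If $b>0$, then \eqref{eq} has a maximal solution $U$ in $O$.
\end{proposition}
\begin{proof}
Take $0\le\chi_j\in C_c^\infty(O)$ equal to $1$ at the points of $O$ whose distance to $\partial O$ is at least $1/j$. By (F2), there is $0\le\mu_j\in C_c^\infty$, supported within distance $2/j$ of $\partial O$, such that $L(\chi_ju)+\NN(\chi_ju)\le\mu_j$ for all solutions $u$. The solution of $Lu_j+\NN(u_j)=\mu_j$ given by (F1) dominates every $\chi_ju$. By (F2), a subsequence converges in $O$, and its limit is maximal.
\end{proof}

We begin with the estimates from below.

\begin{lemma}\label{low}
Let $\mu$ have compact support, $\mathcal E(\mu)<\infty$ and $w=\HH*\mu$. There is a nonnegative solution $u$ of \eqref{eq} outside $\supp\mu$ such that
\[
\tfrac12w-C\,\HH*E(w)\le u\le w.
\]
\end{lemma}
\begin{proof}
Suppose first that $\mu$ is smooth, and solve $Lu+\NN(u)=\mu$ by (F1). Then $0\le u\le w$. Apply \eqref{id} and \eqref{young} with $w+\delta$ in place of $w$ and $\Theta(\theta)=\theta-\theta^2/2$. As $1-\theta+\theta^2/2\ge\frac12$,
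\[
L\big((w+\delta)\Theta(\theta)\big)\ge\tfrac12\mu-\NN(u)+(w+\delta)|\nabla\theta|^2\ge\tfrac12\mu-CE(w+\delta).
\]
Since $0\le(w+\delta)\Theta(\theta)\le u$, the maximum principle in a strip gives the claim as $\delta\to0$.

In general, apply this to $\varrho_\varepsilon*\mu$ and use $E(\varrho_\varepsilon*w)\le\varrho_\varepsilon*E(w)$. By Proposition \ref{wolff}, $E(w)$ is locally integrable. It is bounded away from $\supp\mu$ and vanishes for early times. So $\HH*E(w)$ is continuous outside $\supp\mu$, and we pass to the limit by (F2).
\end{proof}

\begin{proposition}\label{lower}
For each $P$ in a finite family of cells, let $\nu_P$ be a measure on $P_0'$ with $\mathcal E(\nu_P)\lesssim\|\nu_P\|\lesssim1$. Let $\mu_P$ be the image of $\ell_P^{N+2-\gamma}\nu_P$ under $\pi_P^{-1}$, and let $\mu=\sum\mu_P$. There is a solution $u$ of \eqref{eq} outside $\supp\mu$ such that
\[
0\le u\le\HH*\mu,\qquad u(0)\gtrsim\Sigma:=\sum_P\omega_P\ell_P^{-\gamma}\|\nu_P\|.
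\]
\end{proposition}
\begin{proof}
Let $w=\HH*\mu$. By \eqref{cell}, $w(0)\asymp\Sigma$. Fix $\chi\in C_c^\infty(P_0^*)$ equal to $1$ near $P_0'$, and set $w_P=\ell_P^{2-\gamma}\big(\chi\cdot(\HH*\nu_P)\big)\circ\pi_P$. Then $Lw_P=\mu_P-e_P$, where
\[
e_P\in C_c^\infty(P^*),\qquad|e_P|+\ell_P|\nabla e_P|\lesssim\ell_P^{-\gamma}\|\nu_P\|.
\]
Hence $w=\sum w_P+\HH*\sum e_P$. We estimate the first term by Proposition \ref{wolff}. We estimate the second term and its gradient by Proposition \ref{hardy}. With \eqref{cell} and the bounded overlap, this gives
\[
\int g\,(w^m+|\nabla w|^p)\lesssim\sum_P\omega_P\big(\ell_P^{(2-\gamma)m}+\ell_P^{(1-\gamma)p}\big)\|\nu_P\|\lesssim\Sigma,
\]
because $(\gamma-2)m=\gamma$ and $(\gamma-1)p\le\gamma$. Moreover $\int gw=\int|t|g\,d\mu\lesssim\Sigma$ and $w^q+w^{q_p}\le2(w+w^m)$. Thus $\HH*E(\varepsilon w)(0)\lesssim\varepsilon^{\min\{p,q\}}\Sigma$ for $\varepsilon\le1$. We conclude by applying Lemma \ref{low} to $\varepsilon\mu$, with $\varepsilon$ a small constant.
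\end{proof}

The estimates from above rest on the following theorem.

\begin{theorem}[Hidden absorption]\label{hidden}
Let $0\le\mu\in C_c^\infty(\R^N\times(0,1))$ and $k>0$. Let $0\le u\in C^{2,1}(\R^N\times[0,1])$ vanish at $t=0$, with $u$, $\nabla u$ and $Lu$ bounded, and suppose that $Lu+\NN(u)\le\mu$. Let $v$ be the solution of
\[
Lv+\NN(v)+(v-k)_+^m=\mu
\]
given by (F1). Then, with $C$ independent of $\mu$ and $k$,
\begin{equation}\label{hid}
u\,(1-v/k)_+^n\le C(1+v)\quad\text{in }\R^N\times[0,1].
\end{equation}
\end{theorem}
\begin{proof}
If $q>q_p$, then $b>0$ and $m=q$. When $(b+1)c^{q-1}\le b$, the function $cu$ is a subsolution of the equation for $v$, so $cu\le v$. From now on $q\le q_p$. Thus $2m'=p'\le2q'$.

\smallskip\noindent\emph{Step 1. Linearization.} Define
\[
B=ap|\nabla v|^{p-2}\nabla v,\qquad V_1=bqv^{q-1},\qquad V_2=m(v-k)_+^{m-1},
\]
\[
A^2=|B|^2+V_1+V_2,\qquad\mathcal L=L+B\cdot\nabla+V_1+V_2.
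\]
The coefficients are bounded. For bounded $f$, let $\mathcal Tf$ be the bounded strong solution of $\mathcal L\varphi=f$ with $\varphi(\cdot,0)=0$. Its gradient is bounded. The operator $\mathcal T$ has a nonnegative kernel, and $\mathcal T1\le t\le1$. We compute
\[
\mathcal Lv=\mu+kV_2+a(p-1)|\nabla v|^p+b(q-1)v^q+(m-1)(v-k)_+^m.
\]
The last three terms control $|B|^{p'}$, $V_1^{q'}$ and $V_2^{p'/2}$. Also $V_1^{p'/2}\le1+V_1^{q'}$. Therefore
\begin{equation}\label{cost}
\mathcal T(\mu+kV_2)\le v,\qquad\mathcal T(A^{p'}+V_1^{q'})\lesssim1+v.
\end{equation}
Set $h=1-\mathcal TV_2$. Then $\mathcal Lh=V_1$ and $h(\cdot,0)=1$, so
\begin{equation}\label{h}
(1-v/k)_+\le h\le1.
\end{equation}

\smallskip\noindent\emph{Step 2.} We claim that
\begin{equation}\label{gradh}
\mathcal T|\nabla h|^{p'}\lesssim\mathcal TA^{p'}.
\end{equation}
For $\lambda>0$, let $h_\lambda$ be the bounded strong solution of
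\[
Lh_\lambda+\chi_{A\le\lambda}\big(B\cdot\nabla h_\lambda+(V_1+V_2)h_\lambda-V_1\big)=0,\qquad h_\lambda=1\ \text{ for }t\le0.
\]
Then $0\le h_\lambda\le1$, $M:=\|\nabla h_\lambda\|_\infty<\infty$ and $|Lh_\lambda|\le\lambda M+\lambda^2$. Duhamel's formula on a time interval of length $r^2$ gives $M\le C/r+Cr(\lambda M+\lambda^2)$. Taking $r=1/(2C\lambda)$, we get $M\le C_1\lambda$ with $C_1=C_1(N)$.

The difference $e=h-h_\lambda$ vanishes at $t=0$ and satisfies $|e|\le1$ and
\[
|\mathcal Le|=\chi_{A>\lambda}\big|B\cdot\nabla h_\lambda+(V_1+V_2)h_\lambda-V_1\big|\le(C_1+1)A^2\chi_{A>\lambda}.
\]
Apply $\mathcal T$ to the inequality $\mathcal L(e^2)\le2|\mathcal Le|-2|\nabla e|^2$. Since $e^2\ge0$, we obtain $\mathcal T|\nabla e|^2\lesssim\mathcal T(A^2\chi_{A>\lambda})$. Where $|\nabla h|>2C_1\lambda$ we have $|\nabla h|\le2|\nabla e|$. Hence
\[
\mathcal T\big(|\nabla h|^2\chi_{|\nabla h|>2C_1\lambda}\big)\lesssim\mathcal T\big(A^2\chi_{A>\lambda}\big).
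\]
Multiply by $\lambda^{p'-3}$ and integrate over $(0,\infty)$. As $p'>2$, this proves \eqref{gradh}.

\smallskip\noindent\emph{Step 3. Conclusion.} We have $(L+B\cdot\nabla)h^n\le nh^{n-1}\big((1-h)V_1-hV_2\big)$. Consequently
\begin{align*}
\mathcal L(uh^n)&=h^n\mathcal Lu+u(L+B\cdot\nabla)h^n-2nh^{n-1}\nabla h\cdot\nabla u\\
&\le\mu-h^n\NN(u)+h^{n-1}\big(|B|+2n|\nabla h|\big)|\nabla u|+nh^{n-1}V_1u.
\end{align*}
The terms containing $V_2$ add up to $(1-n)h^nV_2u\le0$ and have been dropped. Since $n\ge\max\{p',q'\}$, Young's inequality gives
\[
\mathcal L(uh^n)\le\mu+C\big(|B|^{p'}+|\nabla h|^{p'}+V_1^{q'}\big).
\]
This is also true when $b=0$, because then $V_1=0$. Apply $\mathcal T$ and use \eqref{cost}, \eqref{h} and \eqref{gradh}.
\end{proof}

\begin{corollary}\label{vk}
Let $K\subset\R^N\times(0,1)$ be compact, $M\ge0$ and $k>0$. Let $0\le u\in C^{2,1}(K^c)$ vanish outside a compact subset of $\R^N\times(0,1)$ and satisfy $Lu+\NN(u)\le M$. Then there are nonnegative $v_0,v_k\in C^{2,1}(\{t<1\}\setminus K)$, vanishing for $t\le0$ and bounded with their gradients away from $K$, such that
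\[
Lv_l+\NN(v_l)+(v_l-l)_+^m\le M\quad(l=0,k),
\]
\[
v_k\le k+v_0,\qquad u(1-v_k/k)_+^n\le C(1+v_k).
\]
\end{corollary}
\begin{proof}
Let $u_j$ be $u$ times a cut-off function which vanishes near $K$ and equals $1$ at distance at least $1/j$ from $K$. Then $Lu_j+\NN(u_j)\le M\chi+\mu_j$. Here $\chi$ is a fixed cut-off function, and $0\le\mu_j\in C_c^\infty$ is supported within distance $2/j$ of $K$. Let $v_{l,j}$ be the solution given by (F1) with this datum and $\psi(v)=(v-l)_+^m$.

By comparison $v_{k,j}\le k+v_{0,j}$, and \eqref{hid} holds for $u_j$ and $v_{k,j}$. The bound in (F2), applied to $v_{l,j}-l-M(t+1)$, shows that $v_{l,j}$ is bounded away from $K$, uniformly for large $j$. We pass to the limit along a subsequence.
\end{proof}

\begin{proposition}\label{upper}
Let $F$ be a compact set or $O^c$. Let $z_0=(x_0,t_0)$ satisfy $0<t_0<1$ and $W_F(z_0)<\Lambda<\infty$. Write $g_0=\HH(z_0-\cdot)$ and $\Pi=\R^N\times[0,t_0)$. There is a smooth $\eta:\Pi\to[0,1]$, vanishing near $F\cap\Pi$, such that
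\begin{equation}\label{small}
\int_\Pi(t_0-t)^{-\gamma/2}g_0\,\chi_{\eta\ne1}\lesssim\Lambda
\end{equation}
and the following holds. Let $0\le v\in C^{2,1}(\Pi\setminus F)$ vanish at $t=0$ and be bounded with its gradient away from $F$. Suppose that
\[
Lv+\NN(v)+(v-k)_+^m\le\varphi,
\]
where $k\ge0$ and $\varphi\ge0$ is bounded. Then, for $0<t_1<t_0$,
\begin{equation}\label{up}
\int_{\R^N}(g_0\eta^nv)(x,t_1)\,dx\le\int_\Pi g_0\eta^n\varphi+C\Lambda(1+k).
\end{equation}
The term $bv^q$ is not needed for \eqref{up}. If it is present and $b>0$, then $1+k$ may be replaced by $1+k\lambda^{2-\gamma}+\lambda^{2q'-\gamma}$, for any $\lambda>0$. If $z_0\notin F$ and $v$ is continuous at $z_0$, the same bounds hold for $v(z_0)$.
\end{proposition}
\begin{proof}
For each cell $P$ which meets $F-z_0$, apply Proposition \ref{cut} to $\pi_P(P\cap(F-z_0))$ with a small $\varepsilon_P$. Transport the result to $z_0+P^*$, multiplying $\Phi$ and $D$ by $\ell_P^{-1}$, and call it $\eta_P,\Phi_P,D_P$. Set
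\[
\eta=\prod_P\eta_P,\qquad\Phi=\sum_P\Phi_P\prod_{Q\ne P}\eta_Q,\qquad D=\sum_PD_P.
\]
By the bounded overlap, $|\nabla\eta|+|\Phi|\lesssim D$ and $|L^*\eta-\dv\Phi|\lesssim D^2$. Where $D\ne0$, \eqref{cell} gives $|\nabla g_0|\lesssim g_0D$ and $D\gtrsim(t_0-t)^{-1/2}\ge1$. If the $\varepsilon_P$ are small enough, then $\int_\Pi g_0D^\gamma\lesssim\Lambda$, and \eqref{small} follows. Since $L^*g_0=0$ in $\Pi$,
\[
\big|L^*(g_0\eta^n)-\dv(ng_0\eta^{n-1}\Phi)\big|\lesssim g_0\eta^{n-2}D^2.
\]

Multiply the inequality for $v$ by $g_0\eta^n$ and integrate by parts over $0<t<t_1$:
\begin{align*}
\int_{\R^N}(g_0\eta^nv)(x,t_1)\,dx&+\int g_0\eta^n\big(\NN(v)+(v-k)_+^m\big)\\
&\le\int g_0\big(\eta^n\varphi+n\eta^{n-1}|\Phi||\nabla v|+C\eta^{n-2}D^2v\big).
\end{align*}
Recall that $\Phi=0$ unless $\gamma=p'$, and that $\gamma=2m'$. By Young's inequality,
\begin{align*}
n\eta^{n-1}|\Phi||\nabla v|&\le a\eta^n|\nabla v|^p+CD^\gamma,\\
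C\eta^{n-2}D^2v&\le\eta^n(v-k)_+^m+CD^\gamma+CkD^2.
\end{align*}
As $D^2\lesssim D^\gamma$, this proves \eqref{up}. If $b>0$, use the last inequality only on $\{D>\lambda\}$, where $D^2\le\lambda^{2-\gamma}D^\gamma$. On $\{D\le\lambda\}$ use instead
\[
C\eta^{n-2}D^2v\le b\eta^nv^q+CD^{2q'}\le b\eta^nv^q+C\lambda^{2q'-\gamma}D^\gamma.
\]
Finally, if $z_0\notin F$, then $\eta=1$ near $z_0$, and we let $t_1\to t_0$.
\end{proof}

\section{Large solutions and removable singularities}
\subsection{Proof of Theorem \ref{T1} and Corollary \ref{C1}}
\emph{Step 1. Lower estimate and sufficiency.} Let $z_0\in\overline O$, and take finitely many cells. Proposition \ref{meas}(i) provides measures $\nu_P$ on $\pi_P(P\cap(O^c-z_0))$. After a translation, Proposition \ref{lower} gives a solution $u$ in an open set containing $O\cup\{z_0\}$. Its value at $z_0$ is at least a constant times the corresponding partial sum of $W(z_0)$. Since $u\le U$ in $O$,
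\[
\liminf_{O\ni z\to z_0}U(z)\gtrsim W(z_0).
\]
This proves the lower bound in (i) and the sufficiency in (ii).

\smallskip\noindent\emph{Step 2. Upper estimate.} Extend $U$ by $0$ outside $\overline O$, and apply Corollary \ref{vk} with $K=\partial O$ and $M=0$. Fix $z_0\in O$ and write $W=W(z_0)\gtrsim1$. By Proposition \ref{upper},
\[
v_k(z_0)\le C_2W\big(1+k\lambda^{2-\gamma}+\lambda^{2q'-\gamma}\big).
\]
Choose $\lambda^{\gamma-2}=4C_2W$. Then $v_k(z_0)\le k/4+C_3W^\vartheta$, where $\vartheta=\frac{2q'-2}{\gamma-2}=\frac{m-1}{q-1}$. For $k=4C_3W^\vartheta$ we get $v_k(z_0)\le k/2$. Hence $U(z_0)\le2^nC(1+k)\lesssim W^\vartheta$.

\smallskip\noindent\emph{Step 3. Necessity.} Let $z_0\in\partial O$ and $W(z_0)<\infty$. Let $V$ be the maximal solution of $LV+a|\nabla V|^p+V^m=0$ in $O$. This equation has the same Wiener series as \eqref{eq}, so $W\lesssim V$ by Step 1. By \eqref{up} with $k=0$ and $\varphi=0$, the integrals $\int(g_0\eta^nV)(x,t)\,dx$ are bounded for $t<t_0$.

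By \eqref{small} and $\gamma>2$, there are $t_i\uparrow t_0$ with $\int(g_0\chi_{\eta\ne1})(x,t_i)\,dx\to0$. For large $i$, the set
\[
\{x:\ |x-x_0|^2<t_0-t_i,\ \eta(x,t_i)=1\}
\]
therefore has $g_0(x,t_i)dx$-measure bounded from below. So it contains a point $x_i$ with $V(x_i,t_i)$ bounded independently of $i$. The points $(x_i,t_i)$ lie in $O$ and tend to $z_0$. Along them $W$ is bounded, and so is $U$ by Step 2. Theorem \ref{T1} is proved.

\smallskip\noindent\emph{Step 4. The corollary.} Suppose that a cell $P$ with $j\ge1$ contains a point $(y,-\tau)$ of $O^c$. Since $h$ is nonincreasing and $\ell_P|y|\lesssim\tau$, the set $O^c$ contains all $(y',-\tau')$ with $\tau\le\tau'\le\tau+c\ell_P^2$ and $|y'|\ge|y|+\ell_P/2$. Hence $|P^*\setminus O|\gtrsim|P|$. On the other hand, $|X|\le\Cp(X)\lesssim1$ for compact $X\subset P_0$. By \eqref{cell}, $W(0)$ is therefore finite if and only if
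\[
\int_{O^c\cap\{-1<t<0\}}g\rho^{-\gamma}\asymp\int_0^1\tau^{-\gamma/2}\int_{|y|\ge h(\tau)}|y|^\gamma e^{-|y|^2/4}\,dy\,d\tau
\]
is finite. The inner integral is comparable to $h^{N+\gamma-2}e^{-h^2/4}$.

\subsection{Proof of Theorem \ref{T2}}
By (F3), Proposition \ref{meas}(ii) and scaling, the probability that $Z$, started at $z$, meets $O^c\cap(z+P)$ is at most
\[
C\omega_P\ell_P^{-2}\Cp\big(\pi_P(P\cap(O^c-z))\big).
\]
If $W(z)<\infty$, these probabilities are summable, and $z$ is not regular by the Borel--Cantelli lemma. So (i) follows from Theorem \ref{T1}.

Assume now the hypothesis of (ii). Let $\mathcal S$ be the set of nonnegative $C^{2,1}$ supersolutions of \eqref{eq} in $O$ which tend to $\infty$ on $\partial_pO$. We may suppose that $\mathcal S$ is not empty.

\begin{lemma}\label{comp}
If $u\in\mathcal S$ and $v\ge0$ is a subsolution in $O$ with $v\le u+k$ for some constant $k$, then $v\le u$.
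\end{lemma}
\begin{proof}
Let $0<\theta<1$ and $y=\theta v-u\le\theta k-(1-\theta)u$. By convexity, $Ly\le a(1-\theta)^{1-p}|\nabla y|^p$ where $y>0$. Young's inequality and the upper bound on $y$ give
\[
L(y_+^3)\le Cy_+^{1+2/(2-p)}\le C'y_+^3,
\]
with constants depending on $\theta$ and $k$. So $Y=e^{-C't}y_+^3$ is bounded and subcaloric, and tends to $0$ on $\partial_pO$.

The point at which $Z$ first leaves $O$ is not a top point. By (F3) and Proposition \ref{meas}(ii), its law charges no set of capacity zero. Hence this point is almost surely regular, and so belongs to $\partial_pO$. The bounded submartingale $Y(Z_r)$ thus tends to $0$ at the exit time. Therefore $Y=0$, and we let $\theta\to1$.
\end{proof}

\begin{lemma}\label{bdd}
Let $z\in O$, let $P$ be a cell, and put $F=\pi_P(O^c-z)$ and $\kappa=\Cp(F\cap P_0)$. There is a measure $\nu$ on $K=F\cap P_0'$ such that $\HH*\nu$ is bounded and $\mathcal E(\nu)\lesssim\|\nu\|\asymp\kappa$.
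\end{lemma}
\begin{proof}
We may assume $\kappa>0$.

\smallskip\noindent\emph{Step 1.} Take $\mu$ on $F\cap P_0$ with $\mathcal E(\mu)\lesssim\|\mu\|\asymp\kappa$. By \eqref{holder}, $\mu$-almost every point is regular or a top point. If the top points carry half of the mass, a small upward translation moves a quarter of the mass into the interior of $F$, where all points are regular. By Proposition \ref{wolff}(i), a translation changes $\mathcal E$ by at most a constant factor. After a restriction, we may therefore assume that $\mu$ is carried by regular points of $F$ interior to $P_0'$.

\smallskip\noindent\emph{Step 2.} Start $Z$ with the initial measure $\mu$. Put
\[
T=\inf\{r\ge\delta:Z_r\in K\},\qquad\mu_1(X)=\mathbf E_\mu[e^{-T};Z_T\in X].
\]
By regularity, $T\to0$ almost surely as $\delta\to0$. Fix $\delta>0$ so that $\|\mu_1\|\asymp\kappa$. Let $w=\check\G_2*\mu$ and $w_1=\check\G_2*\mu_1$. For $\varphi\ge0$, the strong Markov property gives
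\[
\int\varphi w_1=\mathbf E_\mu\int_T^\infty e^{-r}\varphi(Z_r)\,dr\le\int\varphi w.
\]
Thus $w_1\le w$ almost everywhere. We claim that $S(\mu_1)\lesssim\kappa$. If $\alpha=2$, this follows from Proposition \ref{wolff}(i).

If $\alpha=1$, mollify both measures and put $\theta=w_1/(w+\varepsilon)$. Integrate \eqref{id}, for the operator $L^*+1$ and $\Theta=\theta^2$, over $\R^{N+1}$. This gives $\int(w+\varepsilon)|\nabla\theta|^2\le\|\mu_1\|$. Integrate \eqref{young} over bounded sets, let $\varepsilon\to0$, and remove the mollification. We obtain
\[
\|\nabla w_1\|_p^p\lesssim\kappa+\int E(w)\lesssim\kappa.
\]
Also $\|w_1\|_p^p\le\|w\|_p^p\lesssim\kappa$. Proposition \ref{wolff}(ii) proves the claim.

\smallskip\noindent\emph{Step 3.} Let $\mathcal B$ be the convex set of probability measures $\nu$ on $K$ with $\HH*\nu$ bounded. It is not empty, by (F3). The number $d=\inf_{\mathcal B}\|\check\G_\alpha*\nu\|_{s'}$ is finite by Proposition \ref{meas}(ii), and positive by \eqref{holder}. The Hahn--Banach theorem gives $f\ge0$ with $\|f\|_s=1$ and $\int\G_\alpha*f\,d\nu\ge d$ for all $\nu\in\mathcal B$.

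Every compact subset of $K\cap\{\G_\alpha*f<d\}$ then has zero equilibrium measure. It is almost surely not met by $Z$ at a positive time, so it is $\mu_1$-null. Consequently
\[
d\|\mu_1\|\le\int\G_\alpha*f\,d\mu_1\le\|\check\G_\alpha*\mu_1\|_{s'}\lesssim\kappa^{1/s'}.
\]
Hence some $\nu\in\mathcal B$ satisfies $S(\kappa\nu)\lesssim(\kappa d)^{s'}\lesssim\kappa$. Apply Proposition \ref{meas}(i) to $\kappa\nu$.
\end{proof}

Let $u\in\mathcal S$. With the measures of Lemma \ref{bdd}, the solutions given by Proposition \ref{lower} are bounded. By Lemma \ref{comp} they lie below $u$. Hence $u\gtrsim W\gtrsim1$ in $O$.

Let $v_0,v_k$ be associated with $U$ by Corollary \ref{vk}. Proposition \ref{upper} gives $v_0\lesssim W$. So $v_k\le k+C_4u$, with $C_4\ge1$ independent of $k$ and $u$. As $C_4u\in\mathcal S$, Lemma \ref{comp} improves this to $v_k\le C_4u$. Thus
\[
U(1-C_4u/k)_+^n\le C(1+C_4u).
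\]
Letting $k\to\infty$, we find $U\lesssim u$.

Let $\Lambda$ be the least constant such that $U\le\Lambda u$ for all $u\in\mathcal S$. Given $u\in\mathcal S$, put
\[
\tilde u=(1+\Lambda^{-1})u-\Lambda^{-1}U\ge\Lambda^{-1}u.
\]
Since $u$ is a convex combination of $\tilde u$ and $U$, and $\NN$ is convex, $\tilde u$ is a supersolution. So $\tilde u\in\mathcal S$ and $U\le\Lambda\tilde u$, that is, $2U\le(\Lambda+1)u$. By minimality $\Lambda\le1$. Hence every large solution equals $U$.

\subsection{Proof of Theorem \ref{T3}}
By scaling, we assume that $K$ and $\supp\mu$ lie in the interior of $P_0$.

\smallskip\noindent\emph{Proof of (i).} Let $\Cp(K)=0$, so that $W_K=0$, and let $u$ be a solution in $\Omega\setminus K$. Take a cut-off function $\chi$ equal to $1$ near $K$ and supported in $\Omega\cap(0,1)^{N+1}$. Corollary \ref{vk} applies to $\chi u$ with some $M>0$. Proposition \ref{upper}, with $\Lambda\to0$, gives $v_k\le M$. Choosing $k=2M$, we see that $u$ is bounded near $K$.

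Take $\eta,\Phi,D$ from Proposition \ref{cut}, so that $\int D^\gamma\lesssim\varepsilon$. Testing the equation with $\varphi\eta^n$, where $0\le\varphi\in C_c^\infty(\Omega)$, gives
\[
\Big|\int\eta^n\big(uL^*\varphi+\varphi\NN(u)\big)\Big|\le n\int\varphi\eta^{n-1}|\Phi||\nabla u|+C(u,\varphi)\varepsilon.
\]
As $\varepsilon\to0$, we have $\eta\to1$ in measure, $\nabla\eta\to0$ in $L^1$, and $\Phi\to0$ in $L^{p'}$. Young's inequality and Fatou's lemma first give $\nabla u\in L^p_{loc}(\Omega)$. Passing to the limit then shows that $u$ solves \eqref{eq} in $\mathcal D'(\Omega)$.

Being bounded and subcaloric, $u$ satisfies $\nabla u\in L^2_{loc}$. If $\nabla u\in L^r_{loc}$ with $r\ge2$, then $D^2u\in L^{r/p}_{loc}$, and the Gagliardo--Nirenberg inequality gives $\nabla u\in L^{2r/p}_{loc}$. By iteration and Schauder estimates, $u$ is a classical solution in $\Omega$.

Conversely, let $\Cp(K)>0$. Take $\nu\ne0$ on $K$ with $\mathcal E(\nu)<\infty$. Lemma \ref{low}, applied to a small multiple of $\nu$, gives a solution $u\not\equiv0$ in $K^c$ with $u\le\HH*\nu$. An extension to $\R^{N+1}$ would be a bounded subcaloric function vanishing for early times, hence zero. So $K$ is not removable.

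\smallskip\noindent\emph{Necessity in (ii).} Let $u$ be a solution, so that $u=\HH*(\mu-\NN(u))$. Let $K\subset\supp\mu$ be compact with $\Cp(K)=0$. Write $\mu'=\mu|_K$ and $\mu''=\mu-\mu'$. By Jensen's inequality, Theorem \ref{hidden} applies to $\varrho_\varepsilon*u$ and $\varrho_\varepsilon*\mu$. Let $v^\varepsilon$ be the corresponding solution.

For $z_0\notin K$ with $0<t_0<1$, and any $\Lambda>0$, Proposition \ref{upper} gives
\[
v^\varepsilon(z_0)\le\int g_0\eta^n\,(\varrho_\varepsilon*\mu')+\varrho_\varepsilon*\HH*\mu''(z_0)+C\Lambda(1+k).
\]
The function $g_0\eta^n$, extended by $0$ for $t\ge t_0$, is continuous near $K$ and vanishes on $K$. So the first term tends to $0$ with $\varepsilon$. Let $\varepsilon\to0$, $\Lambda\to0$ and $k\to\infty$, in this order, in \eqref{hid}. We get $u\le C(1+\HH*\mu'')$ almost everywhere in $\R^N\times(0,1)$. Hence, in this strip,
\[
\HH*\mu'\le C+\HH*\nu,\qquad\text{where }\nu=C\mu''+\NN(u)\,dxdt\ \text{ and }\ \nu(K)=0.
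\]
This holds at every point, since both sides are supercaloric.

Let $\lambda_j$ be the time-reversed equilibrium measure of the closed $1/j$-neighbourhood $K_j$ of $K$. Then $\check\HH*\lambda_j\le1$, with equality on $K$. Also $\|\lambda_j\|\lesssim\Cp(K_j)\to0$, because $\Cp$ is an outer capacity \cite[Section 2.3]{AH}. So $\check\HH*\lambda_j\to0$ outside $K$, and by dominated convergence
\[
\mu(K)=\int\HH*\mu'\,d\lambda_j\le C\|\lambda_j\|+\int\check\HH*\lambda_j\,d\nu\longrightarrow0.
\]
By inner regularity, $\mu$ vanishes on all Borel sets of capacity zero.

\smallskip\noindent\emph{Sufficiency in (ii).} Solve $Lu_\varepsilon+\NN(u_\varepsilon)=\varrho_\varepsilon*\mu$ by (F1). Then $\|u_\varepsilon(\cdot,t)\|_1\le\|\mu\|$ and $\|\NN(u_\varepsilon)\|_1\le\|\mu\|$. Since $Lu_\varepsilon$ is bounded in $L^1$, the family $(u_\varepsilon,\nabla u_\varepsilon)$ is precompact in $L^1_{loc}$. By Vitali's theorem, it suffices to show that $\NN(u_\varepsilon)$ is locally equi-integrable.

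Fix $\delta>0$. By Proposition \ref{meas}(iii), $\mu=\mu'+\mu''$ with $\mathcal E(\mu')<\infty$ and $\|\mu''\|\le\delta$. Put $w=1+\varrho_\varepsilon*\HH*\mu'$ and $\theta=u_\varepsilon/w$. Choose $\Theta\in C^2([0,\infty))$ with
\[
\Theta(0)=0,\quad\Theta(1)\le\delta,\quad0\le\Theta'\le1,\quad\Theta'(2)\ge\tfrac12,\quad\Theta''>0.
\]
Integrate \eqref{id} and use $\Theta+(1-\theta)\Theta'\le\Theta(1)$. This gives
\[
\int\big(\Theta'(\theta)\NN(u_\varepsilon)+w\Theta''(\theta)|\nabla\theta|^2\big)\le\delta(1+\|\mu\|).
\]
So the integral of $\NN(u_\varepsilon)$ over $\{\theta>2\}$ is at most $2\delta(1+\|\mu\|)$. On $\{\theta\le2\}$, \eqref{young} gives $\NN(u_\varepsilon)\le w\Theta''|\nabla\theta|^2+C_\delta E(w)$. Therefore, for every Borel set $X$,
\[
\int_X\NN(u_\varepsilon)\le3\delta(1+\|\mu\|)+C_\delta\int_X\big(1+\varrho_\varepsilon*E(\HH*\mu')\big).
\]
Since $E(\HH*\mu')\in L^1_{loc}$, the proof is complete.

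\section{Appendix}
\begin{proof}[Proof of Proposition \ref{wolff}]
(i) Let $c_R=\ell_R^\beta\mu(R)/|R|$. For $j\ge0$, let $R_j(z)$ be the cube of side $2^{-j}$ containing $z-(0,2\cdot4^{-j})$. These cubes are disjoint, so $\G_\beta*\mu(z)\gtrsim\sum_jc_{R_j(z)}$. This gives $\|\G_\beta*\mu\|_\sigma^\sigma\gtrsim S_{\beta,\sigma}(\mu)$, and likewise for $\check\G_\beta$.

It remains to bound $\|\mathcal K_\beta*\mu\|_\sigma^\sigma$. By Young's inequality on $\mathbb Z^{N+1}$, the part $|z|>1$ of the kernel contributes at most $C\sum_{\ell_R=1}\mu(R)^\sigma$. The potential of the other part is at most $C\sum c_R\chi_{R^+}$, where $R^+$ is a fixed dilate of $R$. Test this against $f\ge0$ with $\|f\|_{\sigma'}=1$. Let $\mathcal M$ be the parabolic maximal operator, $f_R$ the mean of $f$ on $R^+$, and $c^*=\sup c_R\chi_R$. For each cube $R_0$,
\[
\sum_{R\subset R_0}c_R|R|\le2c_{R_0}|R_0|\le2\int_{R_0}c^*.
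\]
Sum over the maximal cubes with $f_R>\lambda$ and integrate in $\lambda$. We obtain
\[
\sum_Rc_R|R|f_R\le2\int c^*\mathcal Mf\lesssim\|c^*\|_\sigma\le S_{\beta,\sigma}(\mu)^{1/\sigma}.
\]

(ii) The upper bound for $w$ and $\nabla w$ follows from (i). For the converse, time reversal allows us to take $w=\G_2*\mu$. By mollification and Fatou's lemma we may assume that $\mu$ is smooth. For a large $\Lambda\in2^{\mathbb N}$, let $\G^\Lambda(x,t)=\Lambda^{-N}\G_1(x/\Lambda,t)$. Its Fourier transform is $\zeta_\Lambda^{-1}$, where $\zeta_\Lambda=(1+i\omega+\Lambda^2|\xi|^2)^{1/2}$. We have
\[
\frac1{\zeta_1}-\frac1{\zeta_\Lambda}=\sum_{l=1}^N\frac{(\Lambda^2-1)\xi_l\zeta_1}{\zeta_\Lambda(\zeta_1+\zeta_\Lambda)}\cdot\frac{\xi_l}{\zeta_1^2}.
\]
If the constant $1$ in $\zeta_1$ and $\zeta_\Lambda$ is replaced by $\xi_0^2$, the first factor becomes smooth off the origin and invariant under parabolic dilations of $(\xi_0,\xi,\omega)$. So it is an $L^p$ multiplier, by the Marcinkiewicz theorem. Hence
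\begin{equation}\label{mult}
\|\G_1*\mu\|_p\le\|\G^\Lambda*\mu\|_p+C_\Lambda\|\nabla w\|_p.
\end{equation}

Let $\mu_\Lambda$ be the image of $\mu$ under $(x,t)\mapsto(x/\Lambda,t)$. The preimages of the cubes of side $\ell$ partition the cubes of side $\Lambda\ell$. So $\sum_{\ell_R=\ell}\mu_\Lambda(R)^p\le\sum_{\ell_R=\Lambda\ell}\mu(R)^p$. By (i),
\[
\|\G^\Lambda*\mu\|_p^p=\Lambda^{N(1-p)}\|\G_1*\mu_\Lambda\|_p^p\le C\Lambda^{p-2}\|\G_1*\mu\|_p^p+C_\Lambda\|\mu\|^p.
\]
Since $p<2$, the first term can be absorbed in \eqref{mult} for large $\Lambda$. Finally $\|\mu\|\lesssim\|w\|_p$, because $w\gtrsim\|\mu\|$ on $P_0+(0,4)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{meas}]
Put $d_R=\mu(R)\ell_R^{\gamma-N-2}$. Then
\[
S_{2,m}(\mu)=\sum\mu(R)d_R^{m-1},\qquad S_{1,p}(\mu)=\sum\mu(R)\big(d_R\ell_R^{p'-\gamma}\big)^{p-1},
\]
and $S(\mu)=\sum\mu(R)d_R^{s'-1}$.

(i) Remove all cubes with $d_R>M$. The mass removed is at most $M^{1-s'}A\|\mu\|$, which equals $\frac12\|\mu\|$ for a suitable $M$. The remaining measure $\mu'$ has $d_R\le M$ for all $R$. If $\alpha=1$, then $S_{2,m}(\mu')\le M^{m-p}S(\mu)$. If $\alpha=2$, then $p'>\gamma$, and so $S_{1,p}(\mu')\lesssim M^{p-1}\|\mu\|$.

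(ii) The hypothesis gives $\nu(R)\lesssim\ell_R^N$. Hence $d_R\lesssim\ell_R^{\gamma-2}$ and $S(\nu)\lesssim\|\nu\|$. Now use \eqref{holder}.

(iii) The argument is of the type introduced in \cite{FP}. By (i) and exhaustion, it suffices to show that such a measure $\mu\ne0$ dominates a nonzero measure with $S<\infty$. Suppose that it does not. Apply the minimax theorem to
\[
\int(\varphi\,\G_\alpha*f+1-\varphi)\,d\mu,
\]
over $0\le\varphi\le1$ in $L^\infty(\mu)$ and $0\le f\in C_c$ with $\|f\|_s\le2^{-i}$. The supremum in $f$ is infinite unless $\varphi=0$. Hence $\sup_f\int\min\{\G_\alpha*f,1\}\,d\mu=\|\mu\|$, and we can choose $f_i$ with $\int(1-\G_\alpha*f_i)_+\,d\mu\le2^{-i}$. Then $\sum f_i\in L^s$ and $\G_\alpha*\sum f_i=\infty$ $\mu$-almost everywhere. So $\mu$ is carried by a set of capacity zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cut}]
Let $M^s=C_0(\Cp(K)+\varepsilon)$. Consider the convex set of functions
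\[
\phi=\check\G_2*(f-\dv\Psi),\qquad f,\Psi\in C_c^\infty,\quad\|f\|_s,\|\Psi\|_s\le M,\quad f\ge0,
\]
with $\Psi=0$ if $\alpha=2$. We claim that, for large $C_0$, one of them exceeds $1$ on $K$. Otherwise the Hahn--Banach theorem in $C(K)$ gives a probability measure $\mu$ on $K$ such that, with $w=\G_2*\mu$,
\[
\int(fw+\Psi\cdot\nabla w)=\int\phi\,d\mu\le1\quad\text{for all these }\phi.
\]
Proposition \ref{wolff} then gives $\|\check\G_\alpha*\mu\|_{s'}\lesssim1/M$. This contradicts \eqref{holder} when $C_0$ is large.

Fix such a $\phi$. It satisfies $(L^*+1)\phi=f-\dv\Psi$, and the parabolic $L^s$ estimates give $\|\phi\|_s+\|\nabla\phi\|_s\lesssim M$. If $\alpha=2$, then also $\phi\ge0$ and $\|D^2\phi\|_s\lesssim M$. In that case the identity
\[
\int e^{-\phi}|\partial_l\phi|^{2s}=(2s-1)\int e^{-\phi}|\partial_l\phi|^{2s-2}\partial_l^2\phi
\]
and H\"older's inequality give $\int e^{-\phi}|\nabla\phi|^{2s}\lesssim M^s$. In both cases, therefore, $\int_{\phi\le1/2}|\nabla\phi|^\gamma\lesssim M^s$.

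Let $\Theta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac12,\infty)$. Let $\chi\in C_c^\infty(P_0^*)$ be a cut-off function equal to $1$ near $P_0$. With $X=P_0^*\cap\{\phi\ge\frac14\}$, set
\[
\eta=1-\chi\Theta(\phi),\qquad\Phi=\chi\Theta'(\phi)\Psi,\qquad D=C\chi_X\big(1+f^{1/2}+|\Psi|+|\nabla\phi|\chi_{\phi\le1/2}\big).
\]
The chain rule gives the pointwise bounds. Since $|X|\lesssim M^s$, we have $\int D^\gamma\lesssim M^s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hardy}]
We use Schur's test. Write $\tau=-t$, $\theta=1/(2N\sigma)$ and $y=\tau^{-N\theta}e^{\theta|x|^2/4\tau}$. Then
\[
Ly=\Big(\frac{N\theta}{2\tau}+\frac{\theta(1-\theta)|x|^2}{4\tau^2}\Big)y\asymp\rho^{-2}y.
\]
Since $y>0$, it follows that $\HH*(\rho^{-2}y)\lesssim y$ for $t<0$. By H\"older's inequality,
\[
(\HH*f)^\sigma\lesssim y^{\sigma-1}\,\HH*\big((\rho^2f)^\sigma\rho^{-2}y^{1-\sigma}\big).
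\]
By Fubini's theorem, it remains to show that $\check\HH*(gy^{\sigma-1})\lesssim\rho^2gy^{\sigma-1}$.

Put $\epsilon=\theta(\sigma-1)$ and $\lambda=1/(1-\epsilon)$. Then $gy^{\sigma-1}=c\,\tau^{-N\epsilon}\HH(x,\lambda\tau)$ and $N\epsilon<1$. By the semigroup property,
\begin{align*}
\check\HH*(gy^{\sigma-1})&=c\int_0^\tau r^{-N\epsilon}\HH(x,\tau-r+\lambda r)\,dr\\
&\lesssim\HH(x,\lambda\tau)\int_0^\tau r^{-N\epsilon}e^{-c'|x|^2(\tau-r)/\tau^2}\,dr
\lesssim\HH(x,\lambda\tau)\frac{\tau^{1-N\epsilon}}{1+|x|^2/\tau}.
\end{align*}
The last expression is comparable to $\rho^2gy^{\sigma-1}$.
\end{proof}

\end{document}
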